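# Canonical linearization and local conservation laws of the coupled massive Thirring model with field values in a Grassmann algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled massive Thirring model with Grassmann-valued fields on the line is shown to be equivalent to the free Dirac theory through a canonical, Poincaré-equivariant transformation of the whole Schwartz phase space. This provides global action–angle variables, whose actions determine a maximal Poisson-commutative algebra. The local integrals of motion become quadratic in these variables. In particular, the conjectures of Basu-Mallick, Finkel, González-López and Sinha on Liouville integrability and on the triviality of the even-order integrals are proved. The same transformation linearizes the ordinary Grassmannian model and both nonlocal reductions. All local conserved quantities depending polynomially on $x$ and $t$ are determined: they are spanned by two $\mathrm U(1)$ charges, two boost generators and the odd-order integrals. On a circle, action–angle variables are shown to exist if and only if the twist in the boundary conditions is neither periodic nor antiperiodic.

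## 1 Introduction

The massive Thirring model (MTM) [1] is one of the basic examples of a solvable relativistic field theory, not least because of its equivalence with the quantum sine-Gordon model [2]. Its classical equations can be read with commuting or with anticommuting fields. The first version was shown to be integrable by Mikhailov [3]. The second one, the Grassmannian model (GMTM), is the natural classical counterpart of the fermionic quantum theory.

Higher conserved currents of the GMTM were found in Ref. [4]. Izergin and Kulish applied the inverse scattering method to this model, showed that the usual soliton is absent [5], and computed the Poisson brackets of its scattering data [6]. An $L$-matrix and algebraic relations among the entries of its monodromy matrix were given in Ref. [7], and integrable defects were studied in Ref. [8]. To our knowledge, these works contain neither a global system of Darboux coordinates in which the dynamics is linear nor a classification of the local conservation laws.

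A coupled MTM for two spinors was introduced for commuting fields in Ref. [9], where its charges were proved to be in involution. Its Grassmannian version is due to Basu-Mallick, Finkel, González-López and Sinha [10]. They constructed a $3\times3$ Lax pair, several hierarchies of conserved quantities and two nonlocal reductions. They checked that the local integrals of order at most three commute, and that those of even order up to six are trivial. On this basis they conjectured that all even-order integrals are trivial and that the model is integrable in Liouville's sense.

The main purpose of this paper is to prove a stronger statement: on the line, the coupled GMTM is canonically equivalent to the free theory. We construct a bijection of phase space that preserves the Poisson bracket and maps every local conserved quantity, including the Poincaré generators, to its quadratic part. Both conjectures follow. We also show that the resulting actions are complete, in the sense that any functional commuting with them depends on the fields only through them.

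We then settle two related questions. The first is whether the Lax pair produces all the local integrals. We prove that it does, apart from the charges of the $\mathrm U(1)$ and boost symmetries, of which there are two of each kind. The second concerns finite volume. On a circle, action–angle variables exist for every twist angle except the periodic and antiperiodic ones, for which they are ruled out already at quartic order.

Several of the tools are borrowed. The linear time evolution of the scattering data goes back, for the ordinary GMTM, to Refs. [5, 6]. The zero curvature form of the higher flows uses the trigonometric $r$-matrix of a graded algebra [11, 12]. The passage to canonical variables is a degree-by-degree version of Moser's argument [13], used in a similar role in Refs. [14, 15]. The classification follows the strategy of Coleman and Mandula [16]. Simultaneous normal forms of commuting flows, which we use on the circle, are studied for instance in Ref. [17].

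The paper is arranged as follows. Section 2 describes the model and its phase space. In Section 3 we show that the scattering map is invertible and linearizes all the local flows. The local conserved quantities are classified in Section 4. Section 5 contains the canonical transformation and its consequences, and Section 6 deals with the circle. We close with a summary and some open problems. An algebraic identity is derived in the appendix.

## 2 The model

### 2.1 Definition and Lax pair

Let $\psi,\phi$ be the two odd spinor fields of Ref. [10], and set
$$
u=(\psi_1,\psi_2),\qquad v=(\phi_1^*,\phi_2^*),\qquad \chi=(u,v),\qquad \rho_a=v_au_a\quad(a=1,2).
$$
After rescaling the mass and the coupling constant, the field equations are
$$
\begin{aligned}
i(\partial_t+\partial_x)u_1&=u_2+2\rho_2u_1,& -i(\partial_t+\partial_x)v_1&=v_2+2\rho_2v_1,\\
i(\partial_t-\partial_x)u_2&=u_1+2\rho_1u_2,& -i(\partial_t-\partial_x)v_2&=v_1+2\rho_1v_2 .
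\end{aligned}\tag{2.1}
$$
The conjugate fields $\chi'=(v^*,u^*)=(\phi,\psi^*)$ obey the same equations. For any functional $F$ of $\chi$ we write $F'=F(\chi')$. The Hamiltonian of the coupled model is $H=h+h'$, where $h=\int dx\,\mathfrak h$ and
$$
\mathfrak h=\frac i2\sum_a(-1)^a\big(v_au_{a,x}-v_{a,x}u_a\big)+v_1u_2+v_2u_1+2\rho_1\rho_2 .
$$
We shall also need the charge and the boost generator,
$$
q=\int dx\,(\rho_1+\rho_2),\qquad K=\int dx\,x\,\mathfrak h .
$$

Let $D=\operatorname{diag}(\frac12,\frac12,1)$ and $Z=\operatorname{diag}(1,-1,0)$. For odd $\alpha,\beta$ define
$$
P(\alpha,\beta)=\begin{pmatrix}0&0&\beta\\0&0&-\alpha\\ \alpha&-\beta&0\end{pmatrix},\qquad
Q(\alpha,\beta)=\begin{pmatrix}0&0&\beta\\0&0&\alpha\\ \alpha&\beta&0\end{pmatrix}.
$$
With $P=P(u_2,v_2)$ and $Q=Q(u_1,v_1)$, the Lax matrices of Ref. [10] read
$$
\begin{aligned}
U(\lambda)&=i\big[(\lambda^2-\lambda^{-2})D+\lambda P-\lambda^{-1}Q+(\rho_2-\rho_1)Z\big],\\
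V(\lambda)&=i\big[(\lambda^2+\lambda^{-2})D+\lambda P+\lambda^{-1}Q+(\rho_2+\rho_1)Z\big].
\end{aligned}\tag{2.2}
$$
Equations (2.1) are equivalent to $U_t=V_x-[U,V]$.

### 2.2 Phase space and Poisson brackets

Let $\mathbf G$ be the complex Grassmann algebra with countably many real generators, each element involving finitely many of them. The phase space is $\mathcal M=\mathcal S\otimes\mathbf G_{\rm odd}$, where $\mathcal S$ is the Schwartz space of $\mathbb C^4$-valued functions. A continuous multilinear form on $\mathcal S$ extends to $\mathcal M$ by
$$
B(f_1\vartheta_1,\dots,f_n\vartheta_n)=B(f_1,\dots,f_n)\,\vartheta_1\cdots\vartheta_n .
$$
A *functional* is a series $F=\sum_{n\ge1}F_n$ with $F_n=B_n(\chi,\dots,\chi)$. Maps of $\mathcal M$ and differential forms are defined by similar series.

Each series terminates at every point of $\mathcal M$, so no question of convergence arises. Evaluation on $\chi=\sum f_j\vartheta_j$, with distinct generators $\vartheta_j$, recovers the antisymmetrized coefficients. Identities can therefore be checked degree by degree. Functionals of the coupled model are series in $\chi$ and $\chi'$. Since $\chi'$ is antilinear in $\chi$, the two may be treated as independent in any identity.

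We call a form $B$ *regular* if, for every $j$,
$$
B(f_1,\dots,f_n)=\int dx\,f_j\cdot B^j(f_1,\dots,f_{j-1},f_{j+1},\dots,f_n)
$$
for some continuous multilinear map $B^j$ into $\mathcal S$. A multilinear map $A$ is regular if the form $\int f_0\cdot A(f_1,\dots,f_n)$ is regular. A series is regular if all its terms are.

Local functionals with polynomial coefficients are regular. Substituting a regular map in one argument of a regular form gives a regular form, so regularity is preserved by composition, contraction and pullback. A regular map of the form $\mathrm{id}+(\text{higher terms})$ is a bijection of $\mathcal M$ with a regular inverse, which is computed degree by degree.

For an even regular functional write $\delta F=\int dx\,(\delta v\cdot F_v+\delta u\cdot F_u)$. Its Hamiltonian vector field $X_F$ is $\delta u=-iF_v$, $\delta v=-iF_u$. Equivalently,
$$
dF(Y)=\omega(Y,X_F),\qquad \omega(X,Y)=i\int dx\,\big(X^v\cdot Y^u+X^u\cdot Y^v\big).
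$$
The bracket $\{F,G\}=dF(X_G)$ is that of Ref. [10], and $X_h$ generates Eqs. (2.1). The symplectic form of the coupled model is $\omega+\omega'$, so the two sectors Poisson commute. Since functionals have no constant term, $X_F=0$ implies $F=0$.

### 2.3 Normal modes

For real $k$ put $E=\sqrt{1+k^2}$, $z=E+k=e^\theta$ and $\xi_\pm=(z^{1/2},\pm z^{-1/2})$. The formulas
$$
u=\int\frac{dk}{\sqrt{4\pi E}}\big(a_+\xi_+e^{ikx}+\bar a_-\xi_-e^{-ikx}\big),\qquad
v=\int\frac{dk}{\sqrt{4\pi E}}\big(\bar a_+\xi_+e^{-ikx}+a_-\xi_-e^{ikx}\big)\tag{2.3}
$$
define four odd Schwartz functions $a_\pm,\bar a_\pm$ of $k$. The bar does not denote conjugation; one has $\bar a_\sigma^*=a'_\sigma$.

The modes are Darboux coordinates, with $\{a_\sigma(k),\bar a_{\hat\sigma}(\hat k)\}=-i\delta_{\sigma\hat\sigma}\delta(k-\hat k)$. Regarding $a$ as a column and $\bar a$ as a row, the functional $\int dk\,\bar aLa$ generates
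$$
\delta a=-iLa,\qquad\delta\bar a=i\bar aL .
$$
The quadratic part of $h$ corresponds to $L=E$, and $q$ corresponds to $L=\sigma_z$.

## 3 Scattering data

### 3.1 The scattering map

Take $\lambda=z^{-1/2}$, so that $U=-2ikD+U_\circ$ with $U_\circ$ of Schwartz class in $x$. Let $\Psi(x,y)$ solve $\Psi_x=U\Psi$, $\Psi(y,y)=1$. The transition matrix is
$$
T(k)=\lim_{\substack{x\to+\infty\\y\to-\infty}}e^{2ikDx}\Psi(x,y)e^{-2ikDy}
=\sum_{r\ge0}\int_{x_1>\dots>x_r}\widetilde U(x_1)\cdots\widetilde U(x_r)\,d^rx,\tag{3.1}
$$
where $\widetilde U=e^{2ikDx}U_\circ e^{-2ikDx}$. The odd entries of $\widetilde U$ are
$$
\widetilde U_{13}=-ie^{-ikx}\xi_-\!\cdot v,\quad \widetilde U_{23}=-ie^{-ikx}\xi_+\!\cdot u,\quad
\widetilde U_{31}=-ie^{ikx}\xi_-\!\cdot u,\quad \widetilde U_{32}=-ie^{ikx}\xi_+\!\cdot v .
$$
We define $R(\chi)$ as the field whose modes are
$$
(a_-,a_+,\bar a_-,\bar a_+)=\frac{i}{\sqrt{4\pi E}}\,(T_{13},T_{23},T_{31},T_{32}).\tag{3.2}
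$$
Since $\xi_\pm\cdot\xi_\pm=2E$ and $\xi_+(k)\cdot\xi_-(-k)=0$, the linear part of $R$ is the identity.

Let us check that $R$ is regular. Each homogeneous part of an odd entry of $T$ is a finite sum of terms of the form
$$
z^{m/2}\int_{x_1>\dots>x_r}e^{\mp iky}\,g_1(x_1)\cdots g_r(x_r)\,d^rx,\qquad y=\sum_j\epsilon_jx_j,\qquad\sum_j\epsilon_j=1 .
$$
Here $g_j$ is either one field component, with $\epsilon_j=\pm1$, or a product of two, with $\epsilon_j=0$. The Fourier transform and multiplication by powers of $z$ and $E$ are continuous on Schwartz space, and so are their transposes. It therefore suffices to consider the form
$$
\int_{x_1>\dots>x_r}g_0(y)\,g_1(x_1)\cdots g_r(x_r)\,d^rx .
$$

Remove from the integrand either $g_0$ or one field factor. Use as variables the point $x$ at which it is evaluated and the differences $s_j=x_j-x_{j+1}$. Because $\sum\epsilon_j=1$, this change of variables has unit Jacobian.

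The arguments of the remaining factors determine $(x,s)$. This is clear if we remove $g_0$ or one factor of a product. If we remove a $g_j$ with $\epsilon_j=\pm1$, then $x_j$ is recovered from $y$. Hence the remaining product is a Schwartz function of $(x,s)\in\mathbb R^r$, and it depends continuously on its factors. Its integral over $s_j>0$ is a Schwartz function of $x$, as required.

We conclude that *$R$ is a regular bijection of $\mathcal M$ with a regular inverse.*

### 3.2 Time evolution, gauge transformations and boosts

We say that a map $\Phi=\mathrm{id}+\cdots$ *linearizes* an even functional $F$ if
$$
d\Phi(X_F)=X_{F_2}\circ\Phi .\tag{3.3}
$$
It is enough to verify this with some linear vector field on the right, since the terms of degree one then identify that field as $X_{F_2}$.

Suppose that a variation of the fields satisfies
$$
\delta U=W_x-[U,W],\tag{3.4}
$$
where $W$ differs from a constant diagonal matrix $W_\infty$ by a Schwartz function of $x$. Then $\delta\Psi=W(x)\Psi-\Psi W(y)$, because both sides solve the same initial value problem. Consequently
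$$
\delta T=[W_\infty,T].\tag{3.5}
$$
For $X_h$ we have $W=V$ and $W_\infty=2iED$. For $X_q$ we have $W=iZ$. Thus $R$ linearizes $h$ and $q$. In particular, every initial datum in $\mathcal M$ gives rise to a unique global solution.

The vector field $X_K$ is
$$
\delta u_a=x\dot u_a+\tfrac12(-1)^au_a,\qquad \delta v_a=x\dot v_a+\tfrac12(-1)^av_a,
$$
where the dot stands for $X_h$. From Eq. (2.2) we get $\delta U=x\dot U+V-\frac12\lambda\partial_\lambda U$. Since $-\frac12\lambda\partial_\lambda=E\partial_k=\partial_\theta$, this means that
$$
(\delta-\partial_\theta)U=(xV)_x-[U,xV].
$$
When $\delta-\partial_\theta$ is applied to Eq. (3.1), the boundary terms contain $x(V-2iED)$, which vanishes at infinity. Hence $\delta T=\partial_\theta T$, and $R$ linearizes $K$ as well.

### 3.3 The higher flows

The local integrals of Ref. [10] are obtained from the Riccati system
$$
\Gamma_x=U(\mu)\Gamma-\varpi\Gamma,\qquad \Gamma=(\Gamma_1,\Gamma_2,1)^{\mathsf T},\qquad \varpi=(U(\mu)\Gamma)_3 .\tag{3.6}
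$$
It has a unique formal solution with $\Gamma_{1,2}$ in positive powers of $\mu^{-1}$, and another one in positive powers of $\mu$. The coefficients are differential polynomials in the fields, without constant term. With $\nu=i\mu^2$, the two expansions of $I(\mu)=\int dx\,(\varpi-U_{33})$ are
$$
I=2\sum_{n\ge0}\nu^{-n}I_3^{(n)},\qquad I=2\sum_{n\ge0}\nu^{n}\widetilde I_3^{(n)},
$$
in the notation of that reference.

We prove in the appendix that, in either expansion, the Hamiltonian vector field of $I(\mu)$ satisfies Eq. (3.4) with
$$
W_\infty=\frac{8\lambda^2\mu^2}{\lambda^4-\mu^4}\,D .\tag{3.7}
$$
By Eq. (3.5), it acts on the modes of $R(\chi)$ as $\delta a=-iga$, $\delta\bar a=ig\bar a$, where
$$
g=-\frac{4z\nu}{1+z^2\nu^2}.\tag{3.8}
$$

The function $g$ is odd in $\nu$. Since $dR$ is invertible, the even-order integrals have zero Hamiltonian vector field, so that
$$
I_3^{(2j)}=\widetilde I_3^{(2j)}=0,\qquad j\ge0 .\tag{3.9}
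$$
Their densities are thus total $x$ derivatives. This proves the first conjecture of Ref. [10].

We normalize the remaining integrals as
$$
J_{-2j-1}=\tfrac12(-1)^{j+1}I_3^{(2j+1)},\qquad J_{2j+1}=\tfrac12(-1)^{j+1}\widetilde I_3^{(2j+1)} .
$$
Expanding Eq. (3.8), we find that $R$ linearizes $J_m$ for every odd $m$, and that the quadratic part of $J_m$ is $\int dk\,z^m\bar aa$. It follows that $h=\frac12(J_1+J_{-1})$. The momentum is $p=\frac12(J_1-J_{-1})$.

Let $\mathfrak a$ be the complex span of $q$, $K$ and the $J_m$. The map $R$ preserves Lie brackets of vector fields, so the elements of $\mathfrak a$ have the same Poisson algebra as their quadratic parts:
$$
\{J_m,J_l\}=\{q,J_m\}=\{q,K\}=0,\qquad\{K,J_m\}=mJ_m .\tag{3.10}
$$
Thus *all the local integrals of both hierarchies are in involution*. Moreover, $K-tp$ is conserved.

## 4 Local conserved quantities

By a local conserved quantity we mean a functional $F(t)=\int dx\,\mathcal F$ with $\partial_tF+\{F,H\}=0$. Here $\mathcal F$ is a complex polynomial in $x$, $t$, the components of $\chi,\chi'$ and their $x$ derivatives, with no field-independent term. No symmetry, parity or homogeneity is assumed. In this section we shall prove that

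*the local conserved quantities of the coupled GMTM have the basis*
$$
q,\quad q',\quad K-tp,\quad K'-tp',\quad J_m,\quad J'_m\qquad(m\in2\mathbb Z+1).\tag{4.1}
$$

These functionals are conserved by Section 3, and their quadratic parts are linearly independent. It remains to show that they span.

### 4.1 Reduction to the quadratic part

Let $F_n$ be the nonzero homogeneous part of $F$ of lowest degree. It is conserved by the free flow and polynomial in $t$. Hence $F_n(0)\ne0$, and $F_n(0)$ is annihilated by a power of $\{\cdot,H_2\}$.

Express $F_n(0)$ in terms of the modes, with $\epsilon_j=1$ for a factor $a$ and $\epsilon_j=-1$ for a factor $\bar a$. Set
$$
\kappa=\sum_j\epsilon_jk_j,\qquad\Omega=\sum_j\epsilon_jE_j .
$$
Each antisymmetrized kernel is a finite sum $\sum_lc_l(k_1,\dots,k_{n-1})\,\delta^{(l)}(\kappa)$ with smooth $c_l$. The operator $\{\cdot,H_2\}$ multiplies it by $-i\Omega$. Therefore the $c_l$ vanish at all points of the hyperplane $\kappa=0$ where $\Omega\neq0$.

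For $n\ge3$ these points are dense, since $\Omega$ is analytic on the hyperplane and $\partial^2\Omega/\partial k_1\partial k_2=\pm E_n^{-3}$ there. For $n=1$, and for $n=2$ with $\epsilon_1=\epsilon_2$, the function $\Omega$ never vanishes. So $n=2$, and *a local conserved quantity is determined by its quadratic part*. That part has the form
$$
F_2(0)=\int dk\,\bar aLa,\qquad L=\sum_{l=0}^dL_l(\theta)\,\partial_\theta^l .\tag{4.2}
$$
Here $a=(a_+,a_-,a'_+,a'_-)^{\mathsf T}$, and the $L_l$ are smooth $4\times4$ matrices. We write $\mathbb C^4=\mathcal V_1\oplus\mathcal V_2$ for the two sectors and $\Pi_1,\Pi_2$ for the corresponding projectors.

### 4.2 The two-body constraint

We first compute the resonant part of the interaction in one sector. Consider modes $a,\bar a$ of momentum $k$ and modes $b,\bar b$ of momentum $\hat k\ne k$. Put $w=e^{i(kx-Et)}$ and $\hat w=e^{i(\hat kx-\hat Et)}$. Omitting the normalization factors in Eq. (2.3), and the terms in $w^{\pm2}$ and $\hat w^{\pm2}$, we have
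$$
\begin{aligned}
\rho_{1,2}=z^{\pm1}\bar a\sigma_za+\hat z^{\pm1}\bar b\sigma_zb+(z\hat z)^{\pm1/2}\Big[&\frac{\hat w}{w}\,\bar a\sigma_zb+\frac w{\hat w}\,\bar b\sigma_za\\
&\pm w\hat w\,(a_-b_+-a_+b_-)\pm\frac1{w\hat w}\,(\bar a_+\bar b_--\bar a_-\bar b_+)\Big],
\end{aligned}
$$
with the upper signs for $\rho_1$. Reordering the odd factors gives
$$
\begin{aligned}
&(\bar a\sigma_zb)(\bar b\sigma_za)-(a_-b_+-a_+b_-)(\bar a_+\bar b_--\bar a_-\bar b_+)\\
&\qquad=-(\bar aa)(\bar bb)+2(\bar a_+a_-)(\bar b_-b_+)+2(\bar a_-a_+)(\bar b_+b_-).
\end{aligned}
$$
Use the notation $\langle A\otimes B\rangle=(\bar aAa)(\bar bBb)$. The part of $\rho_1\rho_2$ that is linear in each of $a,\bar a,b,\bar b$ is then $2\langle\mathcal A_0\rangle$, where
$$
\mathcal A_0=\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y+c\,\sigma_z\otimes\sigma_z-1,\qquad c=\cosh(\theta-\hat\theta).\tag{4.3}
$$
The eigenvalues of $\mathcal A_0$ are $c-1$ (twice), $1-c$ and $-c-3$. Thus $\mathcal A_0$ is invertible and has trace $-4$. For the coupled model, let $\mathcal A$ equal $\mathcal A_0$ on $\mathcal V_1\otimes\mathcal V_1$ and on $\mathcal V_2\otimes\mathcal V_2$, and zero on the mixed products.

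Now take a free solution with initial modes $a+b$ and $\bar a+\bar b$. Here $a,\bar a$ are supported in one compact interval, and $b,\bar b$ in a disjoint one. Each of the four is a test function multiplied by its own Grassmann generator. We keep only the coefficient of the product of the four generators.

The velocity $k/E$ is strictly increasing. Hence $(\kappa,\Omega)$ can replace the momenta of $a$ and $b$ as integration variables. This has two consequences. First, any local quartic functional evaluated on the solution decays rapidly in $t$, being a sum of polynomials in $t$ times Fourier transforms of test functions of $\Omega$. Second, since $E\hat E\,|k/E-\hat k/\hat E|=|\sinh(\theta-\hat\theta)|$,
$$
\int dt\,H_4=\int dk\,d\hat k\,\frac{\langle\mathcal A\rangle}{|\sinh(\theta-\hat\theta)|}.\tag{4.4}
$$

The quartic part of the conservation law is
$$
\partial_tF_4+\{F_4,H_2\}=\{H_4,F_2\}.
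$$
On the free solution the left-hand side is a total time derivative, whose integral vanishes. As $F_2$ is conserved by the free flow, the integral of the right-hand side is the variation of (4.4) under $\delta a=-iLa$, $\delta\bar a=i\bar aL$, and likewise for $b,\bar b$. The test functions are arbitrary, so we obtain the operator identity
$$
[L\otimes1+1\otimes L,\mathcal B]=0,\qquad\mathcal B=\frac{\mathcal A}{\sinh(\theta-\hat\theta)},\qquad\theta\ne\hat\theta .\tag{4.5}
$$

### 4.3 Solution of the constraint

Suppose first that $d\geq1$. The coefficient of $\partial_\theta^d$ in Eq. (4.5) gives $[L_d\otimes1,\mathcal B]=0$. By Eq. (4.3), $L_d$ commutes with the projectors and with the Pauli matrices of each sector. Therefore
$$
L_d=g_1(\theta)\Pi_1+g_2(\theta)\Pi_2 .
$$

If $d\ge2$, the coefficient of $\partial_\theta^{d-1}$ gives
$$
d\,(L_d\otimes1)\,\partial_\theta\mathcal B+[L_{d-1}\otimes1,\mathcal B]=0 .
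$$
Multiply by $\Pi_r\otimes\Pi_r$, which commutes with $\mathcal B$, and take the trace. The commutator drops out, and the trace of $\mathcal B$ on this subspace is the nonconstant function $-4/\sinh(\theta-\hat\theta)$. Hence $g_r=0$, which shows that $d\le1$.

If $d=1$, the same trace applied to the term without derivatives gives $g_r(\theta)=g_r(\hat\theta)$, so the $g_r$ are constant. The operators associated with $K$ and $K'$ have leading terms $i\Pi_1\partial_\theta$ and $i\Pi_2\partial_\theta$. Subtracting multiples of $K-tp$ and $K'-tp'$, we may assume that $d=0$.

For $r\neq s$, the block of Eq. (4.5) from $\mathcal V_s\otimes\mathcal V_s$ to $\mathcal V_r\otimes\mathcal V_s$ is $(\Pi_rL\Pi_s\otimes1)\mathcal A_0=0$. Since $\mathcal A_0$ is invertible, $L$ is block diagonal.

In one block write $L=f+\gamma_x\sigma_x+\gamma_y\sigma_y+\gamma_z\sigma_z$. Equation (4.5) becomes
$$
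\gamma_z(\theta)=\gamma_z(\hat\theta),\qquad c\,\gamma_j(\theta)=\gamma_j(\hat\theta),\qquad\gamma_j(\theta)=c\,\gamma_j(\hat\theta)\qquad(j=x,y).
$$
As $c>1$, we get $\gamma_x=\gamma_y=0$, with $\gamma_z$ constant. After subtracting multiples of $q$ and $q'$, each block is a scalar function $f(k)$.

It remains to impose locality. The block in question is now a translation-invariant local functional, so it equals $\int dx\,v\cdot\mathcal D(-i\partial_x)u$ for some polynomial matrix $\mathcal D(k)$. By Eq. (2.3), $\mathcal D(k)$ has eigenvectors $\xi_+(k)$ and $\xi_-(-k)$, with eigenvalues $f(k)$ and $-f(-k)$. These vectors are also the eigenvectors of $k\sigma_z+\sigma_x$, with eigenvalues $\pm E$. Hence
$$
\mathcal D=A+B\,(k\sigma_z+\sigma_x),\qquad f(k)=A+BE,\qquad -f(-k)=A-BE,
$$
where $A=\frac12\operatorname{tr}\mathcal D$ and $B=\mathcal D_{12}$ are polynomials in $k$. It follows that $A$ is odd and $B$ is even.

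Since $k=\frac12(z-z^{-1})$ and $E=\frac12(z+z^{-1})$, the function $f$ is a finite combination of odd powers of $z$. Subtracting the corresponding combination of the $J_m$ and $J'_m$ leaves a conserved quantity with no quadratic part, which vanishes by Section 4.1. This proves that (4.1) is a basis.

*Remark 1.* The Lorentz charge of Ref. [10] is the sum of $K-tp$ and $K'-tp'$. Their difference is an additional local conserved quantity.

## 5 Canonical linearization

The map $R$ need not preserve the Poisson bracket, and it singles out a direction of the $x$ axis. We shall now correct both defects. Consider the transformations
$$
\mathcal C\chi=\chi',\qquad(\mathcal P\chi)(x)=(\sigma_xu,\sigma_xv)(-x),\qquad\mathcal T\chi=(-i\sigma_yu,\,i\sigma_yv).
$$
They generate a finite group $\Sigma$, and they take $\omega$ to $\omega^*$, $\omega$ and $-\omega$, respectively. The first two map solutions of (2.1) to solutions, and the third does so with $t\to-t$. Our main result is the following:

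*There is a regular bijection $\Phi=\mathrm{id}+\cdots$ of $\mathcal M$, with a regular inverse, which commutes with $\Sigma$, preserves $\omega$, and satisfies*
$$
F=F_2\circ\Phi\qquad\text{for all }F\in\mathfrak a .\tag{5.1}
$$

### 5.1 Construction of the transformation

Call a regular map $\mathrm{id}+\cdots$ *admissible* if it commutes with $\Sigma$ and linearizes every $F\in\mathfrak a$.

Each $g\in\Sigma$ maps $X_F$, for $F\in\mathfrak a$, to the Hamiltonian vector field of $\pm F\circ g^{-1}$ or of its complex conjugate. This functional is the value at $t=0$ of a local conserved quantity involving $\chi$ alone. By Section 4 it belongs to $\mathfrak a$. Hence $g^{-1}Rg$ also linearizes every element of $\mathfrak a$. Equation (3.3) is linear in the map, so the average
$$
\frac1{|\Sigma|}\sum_{g\in\Sigma}g^{-1}Rg
$$
is admissible.

Suppose now that $\Phi$ is admissible and that
$$
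(\Phi^{-1})^*\omega=\omega+\beta+(\text{terms of degree}>n),
$$
where $\beta$ has degree $n\ge2$ in $\chi$. The two-form $\beta$ is regular and closed, and it transforms under $\Sigma$ in the same way as $\omega$. Moreover, $\omega$ is invariant under each $X_F$, so $(\Phi^{-1})^*\omega$ is invariant under each $X_{F_2}$. These vector fields are linear, and therefore $\beta$ is invariant under them too.

Define a vector field $Y$ of degree $n+1$ by
$$
\omega\big(Y(\chi),\cdot\,\big)=\frac1{n+2}\,\beta_\chi(\chi,\cdot\,).\tag{5.2}
$$
The regularity of $\beta$ guarantees that $Y$ exists, takes values in $\mathcal M$ and is regular. By the nondegeneracy of $\omega$, it commutes with $\Sigma$ and with every $X_{F_2}$. Cartan's formula for the Euler vector field shows that the exterior derivative of $\beta_\chi(\chi,\cdot)$ is $(n+2)\beta$. Thus the Lie derivative of $\omega$ along $Y$ equals $\beta$, and
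$$
(\mathrm{id}+Y)^*\omega=\omega+\beta+(\text{terms of degree}>n).
$$

It follows that $(\mathrm{id}+Y)\circ\Phi$ is admissible and preserves $\omega$ up to terms of degree greater than $n$. This step does not alter the terms of $\Phi$ of degree at most $n$. Iterating it, each homogeneous term stabilizes after finitely many steps. The limit is an admissible map $\Phi$ with $\Phi^*\omega=\omega$.

For this map, Eq. (3.3) says that $F$ and $F_2\circ\Phi$ have the same Hamiltonian vector field. This proves Eq. (5.1).

### 5.2 Action–angle variables

Since $\Phi$ commutes with $\mathcal C$, it acts in the same way on $\chi'$ and preserves $\omega+\omega'$. From now on, in this section, $a,\bar a$ denote the modes of $\Phi(\chi)$. They are global Darboux coordinates, and they evolve as
$$
a_\sigma(k,t)=e^{-iEt}a_\sigma(k,0),\qquad\bar a_\sigma(k,t)=e^{iEt}\bar a_\sigma(k,0).
$$
The actions $n_\sigma=\bar a_\sigma a_\sigma$ and $n'_\sigma=n_\sigma^*$ are conserved and in involution. Equation (5.1) gives the exact formulas
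$$
H=\int dk\,E\,(n_++n_-+n_+'+n_-'),\qquad J_m=\int dk\,z^m(n_++n_-).\tag{5.3}
$$
As $h$, $p$ and $K$ belong to $\mathfrak a$, the map $\Phi$ intertwines the interacting and free actions of the Poincaré group.

The actions are complete in the following sense:

*A functional that Poisson commutes with all the moments $\int dk\,k^jn_\sigma$ and $\int dk\,k^jn'_\sigma$ takes the same value on any two configurations with the same actions.*

To see this, write the functional in the new modes, and let the label $\sigma$ run over all four species. Consider one of its homogeneous components, with a tempered distribution $\mathcal K(\mathbf k;\hat{\mathbf k})$ as kernel. The variables $\mathbf k$ and $\hat{\mathbf k}$ belong to the factors $\bar a$ and $a$, respectively.

The moments with $j=0$ force each label to occur equally often in both groups. The other moments show that $\mathcal K$ is annihilated by $s(\mathbf k)-s(\hat{\mathbf k})$, where $s$ is any power sum in the variables carrying one label. The same is then true of every polynomial $s$ that is symmetric in the variables of each label. By approximation, it holds for every smooth $s$ with this symmetry, when $\mathcal K$ is applied to compactly supported test functions.

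The value of the component is $\mathcal K(\bar A\otimes A)$, where
$$
\bar A(\mathbf k)=\prod_j\bar a_{\sigma_j}(k_j),\qquad A(\hat{\mathbf k})=\prod_ja_{\sigma_j}(\hat k_j).
$$
By antisymmetry $A=\Delta s$, where $\Delta$ is the product of the Vandermonde determinants of the labels and $s$ is smooth and symmetric. For any smooth compactly supported cutoff $\eta$ we therefore have
$$
\mathcal K(\eta\bar A\otimes\eta A)=\mathcal K\big(\eta\,\bar AA/\Delta\otimes\eta\Delta\big).
$$
Since $\bar AA=\pm\prod_jn_{\sigma_j}(k_j)$, the right-hand side depends only on the actions. Letting $\eta\to1$ proves the claim.

Let $F$ and $G$ be even regular functionals commuting with the actions, and let $\varepsilon$ be a product of two new generators. The displacement by $\varepsilon X_G$ leaves the actions unchanged, and hence leaves $F$ unchanged. Thus $\{F,G\}=0$. The commutant of the actions is therefore a maximal Poisson-commutative subalgebra of the even regular functionals. This establishes complete integrability, the second conjecture of Ref. [10].

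*Remark 2.* By Eq. (5.3), the hierarchy $J_m$ involves only the sum $n_++n_-$, so by itself it supplies only half of the actions of a sector. Every bilinear $\int dk\,f(k)\,\bar a_\sigma a_{\hat\sigma}$ with $f$ a test function commutes with all the $J_m$. These conserved quantities close a nonabelian $\mathrm{gl}(2)$ current algebra.

### 5.3 Local and nonlocal reductions

The reductions considered in Ref. [10] are

- the ordinary GMTM, $\phi=\psi$, that is, $\mathcal C\chi=\chi$;
- the reverse space model, $\phi(x,t)=\sigma_x\psi(-x,t)$, that is, $\mathcal C\chi=\mathcal P\chi$;
- the reverse time model, $\phi(x,t)=-i\sigma_y\psi(x,-t)$, that is, $\mathcal C\chi(t)=\mathcal T\chi(-t)$.

Since $\Phi$ commutes with $\Sigma$, it preserves each of these constraints. For $\phi$ and $\psi$ free, each constraint merely determines $\phi$ from an arbitrary free solution $\psi$. Hence *$\Phi$ maps the Schwartz solutions of each reduction bijectively onto those of a single free Dirac equation*. Restricting $\omega$ to $\phi=\psi$, we see in particular that the ordinary GMTM is canonically equivalent to the free Dirac field.

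## 6 The model on a circle

Consider now smooth fields with
$$
\psi(x+\ell)=e^{i\tau}\psi(x),\qquad\phi(x+\ell)=e^{i\tau}\phi(x),\qquad\tau\in\mathbb R .
$$
In Eq. (2.3) the integrals become sums with normalization $(2\ell E)^{-1/2}$. The modes $a_\pm,\bar a_\pm$ have momenta $k\in(\pm\tau+2\pi\mathbb Z)/\ell$.

We say that the model *has action–angle variables* if, after a regular canonical transformation, $H$ is a series in the products $\bar c_jc_j$ for some system of linear Darboux coordinates $(c_j,\bar c_j)$. We shall prove that

*action–angle variables exist if and only if $\tau\notin\pi\mathbb Z$.*

### 6.1 Twisted boundary conditions

Let $\tau\notin\pi\mathbb Z$. The two momentum lattices are then disjoint, so a mode is determined by its momentum. Distinct momenta are separated by a fixed positive distance.

The densities of the $J_m$ are $\mathrm U(1)$ invariant and hence periodic. By Eq. (3.10) the densities of their brackets are total derivatives, so the $J_m$ commute on the circle as well. They belong to the class of momentum-conserving series in the modes whose coefficients, in each degree, grow at most polynomially in $E_{\max}=\max_jE_j$. Such series are regular and closed under brackets, because momentum conservation determines any one momentum from the others.

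To a monomial of degree $n$ assign the numbers $\zeta_j=\epsilon_jz_j$. Its bracket with the quadratic part of $J_m$ multiplies it by $-i\Omega_m$, where $\Omega_m=\sum_j\zeta_j^m$. The monomial is a product of actions precisely when the $\zeta_j$ cancel in pairs.

Suppose that they do not. Remove all cancelling pairs, and call the remaining numbers $\zeta_1,\dots,\zeta_r$. We have $(2E)^{-1}\le z\le2E$ and $dz/dk\ge(2E^2)^{-1}$. Hence $|\zeta_1+\zeta_j|\ge CE_{\max}^{-2}$ for all $j\le r$, with $C>0$. If $S_l$ are the elementary symmetric polynomials in $\zeta_1,\dots,\zeta_r$, then
$$
\prod_{j=1}^r(\zeta_1+\zeta_j)=\prod_{j=1}^r(\zeta_1+\zeta_j)-\prod_{j=1}^r(\zeta_1-\zeta_j)=2\sum_{l\ \rm odd}S_l\,\zeta_1^{r-l}.
$$
By Newton's identities, when $S_l$ with $l$ odd is written in power sums, every term contains a factor $\Omega_m$ with $m\le l$ odd. It follows that
$$
\max_{1\le m\le n,\ m\ \rm odd}|\Omega_m|\ge C_nE_{\max}^{-A_n}\tag{6.1}
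$$
for suitable positive constants $C_n,A_n$.

Assume inductively that, below degree $n$, all the $J_m$ contain only products of actions. Let $b_m$ be the coefficient in $J_m$ of a monomial of degree $n$ that is not such a product. Products of actions commute, so the part of degree $n$ of $\{J_m,J_l\}=0$ reads
$$
\Omega_lb_m=\Omega_mb_l .
$$
Thus $b_m=-i\Omega_mg$ for all odd $m$, with a single number $g$. By Eq. (6.1), $g$ grows at most polynomially.

Let $G$ be the sum of these monomials with coefficients $g$. It belongs to our class. The time-one flow of $X_G$ is a regular canonical map, given by a Lie series that is finite in each degree. It removes the monomials in question from all the $J_m$ at once, and it does not change lower degrees.

Iterating, we obtain a canonical transformation after which every $J_m$ is a series in the actions. The same is then true of $h=\frac12(J_1+J_{-1})$, and of $H=h+h^*$.

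### 6.2 Periodic and antiperiodic boundary conditions

Let $\tau\in\pi\mathbb Z$, so that the two lattices coincide, and suppose that action–angle variables exist. We absorb the linear part of the transformation into the coordinates $c_j,\bar c_j$. Its cubic part is then the Hamiltonian vector field of a quartic functional $G$. The new quartic Hamiltonian is $H_4+\{H_2,G\}$, and its monomials with $\Omega=0$ are those of $H_4$.

Since $H_2$ is a linear combination of the $\bar c_jc_j$, each $c_j$ is an eigenvector of the free flow. Exchanging $c_j$ and $\bar c_j$ if necessary, $c_j$ is a combination of the modes $a$ of one energy level, and $\bar c_j$ is a combination of the modes $\bar a$ of that level.

Fix two levels $E\ne\hat E$, and consider the terms of $H_4$ with one factor $a$ and one factor $\bar a$ from each. Momentum conservation forces the two factors of each level to have the same momentum. By Section 4.2 these terms are
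$$
\frac1{\ell E\hat E}\sum_{k,\hat k}\langle\mathcal A\rangle,
$$
where $k$ and $\hat k$ run over the momenta of the two levels. For fixed $\hat k$, Eq. (4.3) shows that the coefficients of $\bar b_-b_+$ and $\bar b_+b_-$ are nonzero multiples of
$$
S^+=\sum_k\bar a_+(k)a_-(k),\qquad S^-=\sum_k\bar a_-(k)a_+(k).
$$

If these terms were a combination of products of two actions, both $S^+$ and $S^-$ would be linear combinations of the $\bar c_jc_j$ of level $E$. They would then commute. However,
$$
\{S^+,S^-\}=-i\sum_k\bar a(k)\sigma_za(k)\ne0 .
$$
This contradiction completes the proof.

*Remark 3.* The local integrals remain in involution for $\tau\in\pi\mathbb Z$. Thus, for this model, involution of the local hierarchy does not by itself imply the existence of action–angle variables.

## 7 Conclusions and outlook

We have shown that the coupled GMTM on the line is canonically equivalent to the free theory, through a transformation that respects the Poincaré group and the discrete symmetries $\mathcal C$, $\mathcal P$ and $\mathcal T$. This yields a complete set of actions, closed expressions for all the local integrals in terms of them, and a linearization of the local and nonlocal reductions. We have also found a basis of the local conserved quantities, and determined the boundary twists for which action–angle variables exist on a circle.

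The transformation $\Phi$ is obtained by a recursion that is finite in each degree, and a closed expression for it would be desirable. Our construction relies on the nilpotency of the fields, so it does not apply as it stands to commuting fields or to the quantum theory. Another natural problem is to find the full normal form for periodic boundary conditions, where Eq. (4.3) suggests an anisotropic magnet built from fermion bilinears.

## A Derivation of the zero curvature form of the higher flows

We prove here Eqs. (3.4) and (3.7) for the vector field of $I(\mu)$. All quantities are formal series in $\mu^{-1}$ or in $\mu$.

Let $\widetilde\Gamma=(\widetilde\Gamma_1,\widetilde\Gamma_2,1)$ be the formal row solution of
$$
\widetilde\Gamma_x=-\widetilde\Gamma U(\mu)+(\widetilde\Gamma U(\mu))_3\,\widetilde\Gamma,
$$
which is found recursively in the same way as $\Gamma$. The row $\Lambda=(\widetilde\Gamma\Gamma)^{-1}\widetilde\Gamma$ satisfies $\Lambda\Gamma=1$ and $\Lambda_x=-\Lambda U+\varpi\Lambda$. Hence $M=\Gamma\Lambda$ obeys
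$$
M_x=[U(\mu),M].\tag{A.1}
$$
Its coefficients are differential polynomials, and $M=\operatorname{diag}(0,0,1)$ when the fields vanish. Varying Eq. (3.6) and multiplying by $\Lambda$ gives $\delta\varpi=\Lambda\,\delta U\,\Gamma-(\Lambda\,\delta\Gamma)_x$. Therefore
$$
\delta I=\int dx\,\operatorname{str}\big(\delta U(\mu)M\big),\qquad\operatorname{str}X=X_{33}-X_{11}-X_{22}.
$$

Define four spaces of matrices as follows. The space $\mathfrak g_0$ consists of the even multiples of $Z$. The spaces $\mathfrak g_1$ and $\mathfrak g_3$ consist of the matrices $P(\alpha,\beta)$ and $Q(\alpha,\beta)$, respectively. The space $\mathfrak g_2$ is spanned, with even coefficients, by $D$ and the matrix units $e_{12},e_{21}$. Direct multiplication shows that $[\mathfrak g_j,\mathfrak g_l]\subset\mathfrak g_{j+l}$, with indices modulo 4. It also gives $[D,\mathfrak g_0]=[D,\mathfrak g_2]=0$ and
$$
\begin{gathered}
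[P(\alpha,\beta),Z]=P(\alpha,-\beta),\qquad[Q(\alpha,\beta),Z]=Q(\alpha,-\beta),\\
[D,P(\alpha,\beta)]=\tfrac12Q(\alpha,-\beta),\qquad[D,Q(\alpha,\beta)]=\tfrac12P(\alpha,-\beta),\\
[P(\alpha,\beta),Q(\hat\alpha,\hat\beta)]=(\beta\hat\alpha-\hat\beta\alpha)Z .
\end{gathered}\tag{A.2}
$$

Since $\operatorname{str}M=1$, the matrix $M+1$ has zero supertrace. It can thus be written as $M_0+M_1+M_2+M_3$ with $M_j\in\mathfrak g_j$. Put
$$
M_0=\tfrac m2Z,\qquad M_1=P(\alpha_1,\beta_1),\qquad M_3=Q(\alpha_3,\beta_3).
$$
Then
$$
\operatorname{str}(\delta U M)=i\big[2\mu(\delta u_2\,\beta_3-\delta v_2\,\alpha_3)-2\mu^{-1}(\delta u_1\,\beta_1-\delta v_1\,\alpha_1)-m\,\delta(\rho_2-\rho_1)\big],
$$
so the Hamiltonian vector field of $I(\mu)$ is
$$
\begin{aligned}
\delta u_1&=2\mu^{-1}\alpha_1+mu_1,&\delta v_1&=-2\mu^{-1}\beta_1-mv_1,\\
\delta u_2&=-2\mu\alpha_3-mu_2,&\delta v_2&=2\mu\beta_3+mv_2 .
\end{aligned}\tag{A.3}
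$$

With $s=\lambda/\mu$, set
$$
W=4\sum_{j=0}^3f_jM_j,\qquad f_0=\frac{s^4+1}{2(s^4-1)},\qquad f_j=\frac{s^j}{s^4-1}\quad(j=1,2,3).
$$
Write $U(\lambda)=\sum_{l=-2}^2\lambda^lU_l$, where $U_l\in\mathfrak g_l$. By Eq. (A.1) and the grading,
$$
W_x-[U(\lambda),W]=4\sum_{l,j}\mu^l\big(f_{j+l}-s^lf_j\big)[U_l,M_j].
$$
Apart from terms whose commutator vanishes, the only nonzero factors $f_{j+l}-s^lf_j$ are the following:

| $(l,j)$ | $(1,0)$ | $(1,3)$ | $(2,3)$ | $(-1,0)$ | $(-1,1)$ | $(-2,1)$ |
|---|---|---|---|---|---|---|
| factor | $-s/2$ | $-1/2$ | $-s$ | $1/(2s)$ | $1/2$ | $1/s$ |

Consequently
$$
\begin{aligned}
W_x-[U(\lambda),W]=-2i\Big\{&\lambda\big([P,M_0]+2\mu[D,M_3]\big)+\lambda^{-1}\big([Q,M_0]+2\mu^{-1}[D,M_1]\big)\\
&+\mu[P,M_3]+\mu^{-1}[Q,M_1]\Big\}.
\end{aligned}
$$
By Eqs. (A.2) and (A.3), the terms in $\lambda$ and $\lambda^{-1}$ equal $i\lambda P(\delta u_2,\delta v_2)$ and $-i\lambda^{-1}Q(\delta u_1,\delta v_1)$. The remaining term is
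$$
2i\big[\mu(\beta_3u_2-v_2\alpha_3)+\mu^{-1}(\beta_1u_1-v_1\alpha_1)\big]Z=i\,\delta(\rho_2-\rho_1)\,Z .
$$
The sum is $\delta U(\lambda)$, which proves Eq. (3.4). When the fields vanish we have $M+1=2D$, so $W_\infty=8f_2D$. This is Eq. (3.7).
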